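# A short proof of Broué's conjecture for the Conway group Co₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshitani, Müller and Noeske proved that the 2-block of Co₃ with defect group $C_2^3$ is splendidly Rickard equivalent to its Brauer correspondent. We give a short proof that can be checked by hand. It does not use the decomposition matrix of Co₃, any computation with modules, or any Loewy series. The key fact is that the product of a character of degree 896 with the exterior square of the character of degree 23 is irreducible.

## 1. Introduction

Let $G=\mathrm{Co}_3$, and let $(K,\mathcal O,k)$ be a 2-modular system that is splitting for all subgroups of $G$. The 2-blocks of $G$ have defects 10, 3 and 1 [La]. Let $A$ be the block of $\mathcal OG$ of defect 3, with defect group $P\cong C_2^3$. Let $A_N$ be its Brauer correspondent in $N=N_G(P)$. Put $\Gamma=\mathrm{SL}_2(8)\rtimes C_3={}^2G_2(3)$, and let $B$ be the principal block of $\mathcal O\Gamma$.

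**Theorem.**

**(a)** *$A$ and $B$ are Puig equivalent. Moreover, $N$ lies in a maximal subgroup $H=\Gamma\times S_3$ of $G$, and the Green correspondent of $A$ with respect to $(G\times G,\Delta P,G\times H)$ induces a Morita equivalence between $A$ and its Brauer correspondent in $H$.*

**(b)** *$A$ and $A_N$ are splendidly Rickard equivalent.*

Here "Puig" and "splendid" mean that the bimodule, or each term of the complex, is a sum of $\Delta P$-projective trivial source modules. Every other block of $G$ with abelian defect group, at any prime, has cyclic defect group. So the Theorem and [R2] give Broué's conjecture, in its splendid form, for all blocks of Co₃.

### Previous work

The Theorem is due to Koshitani, Müller and Noeske [KMN, Theorems 1.3 and 1.5]. I know of no other proof. The later classifications [E, EL] quote [KMN] for this block.

The proof in [KMN] glues local Morita equivalences to obtain a stable equivalence between $A$ and $B$. It then finds the images of the five simple $A$-modules one at a time. That step uses the decomposition matrix of Co₃ from [SW], MeatAxe computations with a module of dimension 896, several large permutation characters, the Loewy structure of the projective $B$-modules, and an analysis of two Scott modules.

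To pass from (a) to (b), [KMN] quote the conjecture for $\Gamma$ from Okuyama [O]; see also [R1, CR].

### What is new

We keep the plan of comparing $A$ with $B$ through a stable equivalence, but replace its main steps.

1. The stable equivalence comes from one dimension count in a source algebra.
2. A rank bound and linear algebra show that a lattice of rank 896 has a local direct summand of rank one.
3. One exterior square handles all five simple modules together, and the irreducibility of one ordinary character then forces a Morita equivalence.

Step 3 was suggested by the use of $22\otimes896$ for one simple module in [SW, KMN]. The decomposition matrix of $A$ becomes a consequence of the proof. An appendix proves the known result for $\Gamma$, so that the Theorem does not rest on any earlier case of the conjecture.

### Conventions and quoted results

Modules are finitely generated left modules, and are either $\mathcal O$-lattices or $k$-spaces. A bar denotes reduction to $k$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and "proj" for a projective module or bimodule.

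We use the basic theory of the Brauer homomorphism, Green correspondence and trivial source modules [L2], and the following general facts. A *source idempotent* of a block $\mathcal A$ with defect group $Q$ is a primitive idempotent $i\in\mathcal A^Q$ with $\mathrm{Br}_Q(i)\ne0$.

* **(F1)** (Puig; see [L2, §6.4].) For a source idempotent $i$, multiplication $\mathcal Ai\otimes_{\mathcal OQ}i\mathcal A\to\mathcal A$ is a split surjection of bimodules. In particular $iS\neq0$ for every simple $\mathcal A$-module $S$.
* **(F2)** (Rosenberg's lemma and Higman's criterion.) Let $Q$ be a 2-subgroup and $a\in(\mathcal OG)^Q$ an idempotent with $\mathrm{Br}_Q(a)=0$. For any $G$-module $X$, no indecomposable summand of the $Q$-module $aX$ has vertex $Q$.
* **(F3)** (Linckelmann [L1, Theorem 2.1].) If a bimodule without projective summands induces a stable equivalence of Morita type between blocks of positive defect, it sends simple modules to indecomposable non-projective modules.
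* **(F4)** (Knörr [Kn].) In a block with abelian defect group $Q$, every simple module has vertex $Q$.

## 2. Subgroups and characters

The group-theoretic data and character values below are from the Atlas [At, pp. 6, 33, 134–135].

### Subgroups

Let $x\in G$ lie in class 3C. Then $H=N_G(\langle x\rangle)=\Gamma\times S_3$, with $x\in S_3$. Take $P$ to be a Sylow 2-subgroup of $\Gamma$; we check below that it is a defect group of $A$. Distinct $\Gamma$-conjugates of $P$ intersect trivially. The group
$$L=N_\Gamma(P)=P\rtimes(C_7\rtimes C_3)$$
is transitive on the involutions of $P$.

Fix an involution $t\in P$. The only elements of order 6 with square in 3C lie in 6E, so $t$ lies in 2B. Hence
$$C=C_G(t)=\langle t\rangle\times M,\qquad M\cong M_{12},\qquad P=\langle t\rangle\times D,\quad D=P\cap M.$$

We have $|C_C(x)|=3|C_\Gamma(t)|=72$. So $x$ lies in class 3B of $M$, and for $1\neq u\in D$ the elements $u$ and $ux$ lie in classes 2A and 6A of $M$. The maximal subgroup $N_M(\langle x\rangle)\cong A_4\times S_3$ normalises $D$, so it equals $N_M(D)$. It follows that $C_G(P)=P\times S_3$. Since $\langle x\rangle$ is characteristic in this group, $N=L\times S_3$.

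Let $\omega\in\mathcal O$ be a primitive cube root of unity, and put
$$\varepsilon=\tfrac13(1+\omega x+\omega^2x^2),\qquad e=\tfrac13(2-x-x^2).$$
We use the same letters for their reductions. The idempotent $\varepsilon$ is primitive in $kC_G(P)$ and in $kC_M(D)$. The idempotent $e$ is a block idempotent of $N$ with defect group $P$, and of $N_M(D)$ with defect group $D$. By Brauer's first main theorem, it corresponds to $A$ and to the unique non-principal block $c$ of $M$, respectively. In particular
$$A_N=\mathcal ONe\cong\mathcal OL\otimes\mathrm{Mat}_2(\mathcal O).$$

### Characters

Let $\rho=\chi_2$ and $\chi=\chi_6$ be the characters of $G$ of degrees 23 and 896. Choose lattices $V$ and $W$ affording them.

The block $c$ has four characters $\psi_1,\dots,\psi_4$, where $\psi_2$ is the complex conjugate of $\psi_1$. The first three reduce to the three simple modules of $c$, and $\psi_4$ reduces to their sum [J]. All four vanish outside the classes in the table below.

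In the table, $\pi$ is the permutation character of $M$ on the cosets of $C_M(u)\cong C_2\times S_5$, and $\beta=(-1+\sqrt{-11})/2$. The fusion into $G$ follows from the power maps, because $t$, $u$ and $tu$ all lie in class 2B of $G$.

| class of $y$ in $M$ | 1A | 2A | 3A | 3B | 5A | 6A | 10A | 11A, 11B |
|---|---|---|---|---|---|---|---|---|
| centraliser order | 95040 | 240 | 54 | 36 | 10 | 12 | 10 | 11 |
| $\psi_1$ | 16 | 4 | −2 | 1 | 1 | 1 | −1 | $\beta,\bar\beta$ |
| $\psi_3$ | 144 | 4 | 0 | −3 | −1 | 1 | −1 | 1 |
| $\psi_4$ | 176 | −4 | −4 | −1 | 1 | −1 | 1 | 0 |
| $\pi$ | 396 | 36 | 0 | 3 | 1 | 3 | 1 | 0 |
| class of $y$ in $G$ | 1A | 2B | 3B | 3C | 5B | 6E | 10B | 11A, 11B |
| $\chi(y)$ | 896 | 16 | −4 | −7 | 1 | 1 | 1 | $\beta,\bar\beta$ |
| class of $ty$ in $G$ | 2B | 2B | 6D | 6E | 10B | 6E | 10B | 22A, 22B |
| $\chi(ty)$ | 16 | 16 | −2 | 1 | 1 | 1 | 1 | $\beta,\bar\beta$ |

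Taking inner products gives the components in $c$:
$$\pi_c=\psi_1+\psi_2+\psi_3,\tag{1}$$
$$(\chi|_{\langle t\rangle\times M})_c=1\otimes\psi_1+(1+\mathrm{sgn})\otimes(\psi_3+\psi_4).\tag{2}$$

We also need the fact that
$$(\Lambda^2\rho)\,\chi\ \text{ is irreducible.}\tag{3}$$
This product vanishes outside the following twelve classes, and its norm is 1. (It is the character $\chi_{38}$.)

| class | 1A | 2B | 3A | 3B | 3C | 5A | 5B | 6D | 6E | 9A | 9B | 10B |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| centraliser order | 495766656000 | 190080 | 349920 | 29160 | 4536 | 1500 | 300 | 108 | 72 | 162 | 81 | 20 |
| $\Lambda^2\rho$ | 253 | −11 | 10 | 10 | 1 | 3 | 3 | −2 | 1 | 1 | 1 | −1 |
| $\chi$ | 896 | 16 | 32 | −4 | −7 | −4 | 1 | −2 | 1 | 2 | −1 | 1 |

### The simple $B$-modules

Let $E_1,E_2,E_4$ be the natural $k\mathrm{SL}_2(8)$-module and its Frobenius twists. By Steinberg's tensor product theorem and Clifford theory, $B$ has five simple modules. Inducing from $\mathrm{SL}_2(8)$ to $\Gamma$, they are the three one-dimensional summands of $\mathrm{Ind}\,k$, together with
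$$T_6=\mathrm{Ind}\,E_1,\qquad T_{12}=\mathrm{Ind}(E_1\otimes E_2).$$
The other simple $k\Gamma$-modules are projective of dimension 8.

Let $V_0$ be the direct sum of the composition factors of the $kG$-module $\bar V$. The fixed-point spaces $V^x$ and $V_0^x$ are $\Gamma$-summands of $V$ and $V_0$.

**Lemma 1.** *$\Lambda^2(V_0^x)$ is the direct sum of the five simple $B$-modules, each occurring once. The lattice $\Lambda^2(V^x)$ has an irreducible character of degree 21.*

*Proof.* We have $\rho(x)=\rho(t)=\rho(tx)=-1$. So $V^x$ has rank 7, and $t$ has trace $-1$ on it. The simple group $\mathrm{SL}_2(8)$ therefore acts faithfully on $V^x$, and its elements of odd order act faithfully on $V_0^x$. Hence $T_6$ is a composition factor of $V_0^x$.

The module $V_0$ has a trivial summand. Indeed, it is self-dual of odd dimension, and non-trivial self-dual simple modules have even dimension (Fong's lemma). Thus $V_0^x\cong k\oplus T_6$, and
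$$\Lambda^2(V_0^x)\cong T_6\oplus\Lambda^2T_6\cong T_6\oplus\mathrm{Ind}(\Lambda^2E_1)\oplus\mathrm{Ind}(E_1\otimes E_2).$$
As $\Lambda^2E_1=k$, this proves the first assertion.

The character degrees of $\Gamma$ are 1, 7, 8, 21 and 27. So a character of degree 21 with a modular constituent of degree 12 is irreducible. ∎

## 3. Source idempotents

Since $\varepsilon$ is primitive in $kC_M(D)$, there is a primitive idempotent $j\in\varepsilon(\mathcal OM)^D\varepsilon$ with $\mathrm{Br}_D(j)=\varepsilon$. It is a source idempotent of $c$.

**Lemma 2.** *The values of $\psi_1,\dots,\psi_4$ at $j$ are $1,1,1,3$. Consequently $j\mathcal OCj$ has rank 24, the lattice $jW$ has rank 9, and $t$ has trace 1 on $jW$.*

*Proof.* By (1), there is a trivial source lattice $U$ with character $\psi_1+\psi_2+\psi_3$. Endomorphisms of trivial source modules lift, so $\dim\mathrm{End}_{kM}(\bar U)=3$. Since $\bar U$ has three distinct composition factors, each occurring once, it must be their direct sum. Hence, for $a\le3$, the character $\psi_a$ is afforded by a trivial source lattice $U_a$.

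Now $\varepsilon U_a$ is a permutation lattice for $D$. Each involution $u\in D$ has trace
$$\tfrac13\big(\psi_a(u)-\psi_a(ux)\big)=1$$
on it. Therefore $\varepsilon U_a\cong\mathcal O\oplus(\text{free})$ as an $\mathcal OD$-module. Its summand $jU_a$ is non-zero by (F1).

A standard argument, which I know from Linckelmann's work, shows that $jU_a$ has no free summand. The projection onto a free summand of $j\bar U_a$ would be a non-zero idempotent of the form $\mathrm{Tr}_1^D(\alpha)$. As $\bar U_a$ is absolutely simple, $\alpha$ lifts to some $\tilde\alpha\in\bar jkM\bar j$. Then $\mathrm{Tr}_1^D(\tilde\alpha)$ is not nilpotent, so it is a unit of the local algebra $(\bar jkM\bar j)^D$. But it is killed by $\mathrm{Br}_D$, contradicting $\mathrm{Br}_D(j)\ne0$.

So $\psi_a(j)=1$ for $a\le3$, and counting composition factors gives $\psi_4(j)=3$. Thus $j\mathcal OCj$ has rank $2(1+1+1+9)=24$. The assertions on $jW$ follow from (2). ∎

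The next lemma is a case of a general theorem of Fan and Puig [FP]; see also [ALR]. We include the short proof.

**Lemma 3.** *$A$ has a source idempotent $i\in\varepsilon A^P\varepsilon$ that commutes with $L$ and satisfies $\mathrm{Br}_P(i)=\varepsilon$. Moreover $\mathcal OL\mid iAi$ as $(\mathcal OL,\mathcal OL)$-bimodules.*

*Proof.* Choose a primitive idempotent $f\in A^N$ with $\mathrm{Br}_P(f)=e$. The $(G\times N)$-module $Af$ is indecomposable with vertex $\Delta P$, so it is projective relative to the normal subgroup $G\times P$. Its restriction to $G\times P$ is therefore a sum of $\Delta N$-conjugates of one indecomposable module. All of these have non-zero Brauer quotient at $\Delta P$. Thus $\mathrm{Br}_P$ kills no non-zero idempotent of $fA^Pf$.

The idempotent $i=\varepsilon f$ commutes with $L$. Its image $\mathrm{Br}_P(i)=\varepsilon$ is primitive, so $i$ is primitive in $A^P$.

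Truncation $\mathcal OG\to\mathcal ON$ maps $iAi$ into $\varepsilon\mathcal ON\varepsilon\cong\mathcal OL$. It sends $i$ to a central element $z$ with $\mathrm{Br}_P(z)=\varepsilon$. The centre of $\mathcal OL$ is local, so $z$ is a unit. Hence the bimodule map $\mathcal OL\to iAi$, $y\mapsto yi$, is split injective. ∎

For every $G$-module $X$, the $L$-module $iX$ is now a summand of $\varepsilon X$. Write $\mathrm{Br}_t$ for $\mathrm{Br}_{\langle t\rangle}$.

**Lemma 4.**

**(a)** *$iAi\cong\mathcal OL\oplus\mathrm{proj}$ as $(\mathcal OL,\mathcal OL)$-bimodules.*

**(b)** *$iW$ has rank at most 9, and every involution of $P$ has trace 1 on it.*

*Proof.* Both $i$ and $j$ lie in $(\mathcal OG)^P$ and have Brauer image $\varepsilon$, and $i$ is primitive. So $j=i'+i''$, where $i',i''$ are orthogonal idempotents and $i'$ is conjugate to $i$ in $(\mathcal OG)^P$.

The idempotent $\mathrm{Br}_t(j)=\bar j$ is primitive in $(kC)^P=k\langle t\rangle\otimes(kM)^D$. Also $\mathrm{Br}_t(i')\ne0$, because $\mathrm{Br}_P(i')\neq 0$. Therefore
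$$\mathrm{Br}_t(i')=\bar j,\qquad\mathrm{Br}_t(i'')=0.$$

(a) Write $iAi\cong\mathcal OL\oplus R$. By Lemma 2, the Brauer quotient of $iAi$ at $\Delta\langle t\rangle$ has dimension $\dim\bar jkC\bar j=24$. That of $\mathcal OL$ has dimension $|C_L(t)|=24$. Hence $R(\Delta\langle t\rangle)=0$.

Conjugating in $L\times L$, we get $R(\langle(u,v)\rangle)=0$ for all involutions $u,v\in P$. As a summand of $\mathcal OG$, the module $R$ is a permutation module for $P\times P$ that is free on each side. So it is free for $P\times P$, and hence projective for $L\times L$.

(b) We have $jW\cong iW\oplus i''W$ as $\mathcal OP$-lattices. By (F2), $i''W$ is free over $\mathcal O\langle t\rangle$, so $t$ has trace 0 on it. Now use Lemma 2 and the transitivity of $L$ on involutions. ∎

**Lemma 5.** *The $\mathcal OL$-lattice $\varepsilon W$ has a direct summand $\lambda$ of rank one.*

*Proof.* We find such a summand in $X=iW$. By Lemma 4(b), $X^P$ has rank $(\operatorname{rank}X+7)/8$. So $X$ has rank 1 or 9, and we may assume that it has rank 9.

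Then $X^P$ and $(X^*)^P$ have rank 2. They are lattices for the odd-order group $L/P=C_7\rtimes C_3$, whose character degrees are 1 and 3. So both have bases of $L$-eigenvectors, and $C_7$ acts trivially on both.

The seven non-trivial characters of $P$ occur once each in $K\otimes X$, and $C_7$ permutes them cyclically. Hence $X^{C_7}$ and $(X^*)^{C_7}$ have rank 3. They are in perfect duality, since 7 is invertible in $\mathcal O$, and they contain $X^P$ and $(X^*)^P$ as pure sublattices.

Two planes in mutually dual three-dimensional $k$-spaces cannot be orthogonal. So there are $L$-eigenvectors $v\in X^P$ and $\varphi\in(X^*)^P$ such that $\varphi(v)$ is a unit. Then $X=\mathcal Ov\oplus\ker\varphi$ as $\mathcal OL$-lattices. ∎

Every linear character of $L$ extends to $\Gamma$, so we also regard $\lambda$ as an $\mathcal O\Gamma$-lattice.

## 4. The stable equivalence

Let $X$ be a bimodule for two blocks $(\mathcal A,\mathcal B)$, projective on each side. We use the following standard observation.

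> **(∗)** If $X^*\otimes_{\mathcal A}X\cong\mathcal B\oplus\Pi$ with $\Pi$ projective, and $X\otimes_{\mathcal B}X^*\cong\mathcal A\oplus R$, then $R$ is projective. If $\Pi=0$, then $R=0$.

Indeed, computing $X\otimes X^*\otimes X$ in two ways and cancelling $X$ gives $R\otimes X\cong X\otimes\Pi$. So $R$ is a summand of $R\otimes X\otimes X^*\cong X\otimes\Pi\otimes X^*$.

The multiplication map in (F1) factors through $Ai\otimes_{\mathcal OL}iA$, so this bimodule has $A$ as a summand. By Lemma 4(a) and (∗), the bimodule $Ai$ induces a stable equivalence of Morita type between $A$ and $\mathcal OL$.

Likewise $B$ induces one between $B$ and $\mathcal OL$. This is the usual Green correspondence for a trivial intersection Sylow subgroup, and $B\cong\mathcal OL\oplus\mathrm{proj}$ as $(\mathcal OL,\mathcal OL)$-bimodules. Write
$$Ai\otimes_{\mathcal OL}B=\mathcal M\oplus\mathrm{proj},$$
where $\mathcal M$ has no projective summand. Then $F=\mathcal M\otimes_B-$ is a stable equivalence of Morita type from $B$ to $A$.

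The bimodule $\mathcal M$ is a summand of $\mathcal OG\otimes_{\mathcal OL}\mathcal O\Gamma=\mathrm{Ind}_{\Delta L}^{G\times\Gamma}\mathcal O$. So it has trivial source and is $\Delta P$-projective.

**Lemma 6.** *Let $U$ be an indecomposable $B$-module with vertex $P$. Let $X$ be a $G$-module with $U|_L\mid\varepsilon X$. Then the non-projective part of $F(U)$ is a summand of $X$.*

*Proof.* By Green correspondence, $U|_L=U_0\oplus\mathrm{proj}$, where $U_0$ is indecomposable with vertex $P$. We have $\varepsilon X=iX\oplus(\varepsilon-i)X$ and $\mathrm{Br}_P(\varepsilon-i)=0$. So $U_0\mid iX$ by (F2). Up to projective summands, $F(U)$ is $Ai\otimes_{\mathcal OL}U_0$. This is a summand of
$$Ai\otimes_{\mathcal OL}iX\cong1_AX\oplus\mathrm{proj}.\qquad∎$$

## 5. Proof of the Theorem

### $F$ is a Morita equivalence

Define two $\Gamma$-modules and two $G$-modules by
$$Z=\Lambda^2(V^x)\otimes\lambda,\qquad Y=\Lambda^2V\otimes W,$$
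$$Z_0=\Lambda^2(V_0^x)\otimes\bar\lambda,\qquad Y_0=\Lambda^2V_0\otimes\bar W.$$
Since $x$ acts trivially on $V^x$ and $V_0^x$, Lemma 5 gives
$$Z|_L\mid\varepsilon Y,\qquad Z_0|_L\mid\varepsilon Y_0.$$

Tensoring with $\bar\lambda$ permutes the simple $B$-modules. So by Lemma 1, $Z_0$ is the direct sum of all five, and each occurs exactly once as a composition factor of $\bar Z$.

As $T$ runs over the simple $B$-modules, the modules $F(T)$ are indecomposable and non-projective by (F3). They are pairwise non-isomorphic, because $F$ is a stable equivalence. Each is a summand of $Y_0$, by (F4) and Lemma 6. By Krull–Schmidt, so is their direct sum. Since $F$ is exact,
$$\operatorname{rank}F(Z)=\sum_T\dim F(T)\le\dim Y_0=\operatorname{rank}Y.\tag{4}$$

The lattice $Z$ has irreducible character and odd rank, so it is indecomposable with vertex $P$. By Lemma 6, the non-projective part of $F(Z)$ is a non-zero summand of $Y$. But $Y$ has irreducible character by (3). So $Y\mid F(Z)$, and (4) gives
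$$F(Z)\cong Y.$$

Write $\mathcal M^*\otimes_A\mathcal M\cong B\oplus\Pi$ with $\Pi$ projective. By adjunction,
$$1=\operatorname{rank}\mathrm{End}_A(F(Z))=1+\operatorname{rank}\mathrm{Hom}_B(Z,\Pi\otimes_BZ).$$
Every indecomposable summand of $\Pi$ has the form $Be_S\otimes_{\mathcal O}e_TB$, where $e_S,e_T$ are primitive idempotents belonging to simple modules $S,T$. It contributes $[\bar Z:S]\,[\bar Z:T]=1$ to the last rank. Therefore $\Pi=0$.

By (∗), $\mathcal M$ induces a Morita equivalence. It is a Puig equivalence by §4.

### The statement about $H$

The Brauer correspondent of $A$ in $H$ is $B\otimes\mathcal OS_3e\cong B\otimes\mathrm{Mat}_2(\mathcal O)$. The bimodule $\mathcal M'=\mathcal M\otimes_{\mathcal O}\varepsilon\mathcal OS_3$ induces a Morita equivalence between $A$ and this block. It is therefore indecomposable. It is $\Delta P$-projective, and its vertex cannot be smaller than $\Delta P$, since $\mathcal M'\otimes_{\mathcal OH}\mathcal M'^*\cong A$.

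Since $\mathcal OS_3\varepsilon\otimes_{\mathcal O}\varepsilon\mathcal OS_3\cong\mathcal OS_3e$, we have
$$\mathcal M'\ \big|\ \mathcal OGe\otimes_{\mathcal ON}\mathcal OH=\mathrm{Ind}_{N\times N}^{G\times H}A_N.$$
Thus $\mathcal M'$ is the Green correspondent of $A_N$ in $G\times H$. The Green correspondent of $A_N$ in $G\times G$ is $A$. Transitivity of Green correspondence completes the proof of (a).

### The Rickard equivalence

There is a Rickard complex $\mathcal C=(\mathrm{proj}\to B)$ of $(\mathcal OL,B)$-bimodules; see the Appendix. The bimodule $\varepsilon\mathcal ON$ induces a Morita equivalence between $\mathcal OL$ and $A_N$. So
$$\mathcal M\otimes_B\mathcal C^*\otimes_{\mathcal OL}\varepsilon\mathcal ON$$
is a two-term Rickard complex for $A$ and $A_N$.

One term is projective. The other is $\mathcal M\otimes_{\mathcal OL}\varepsilon\mathcal ON$. As $B\cong\mathcal OL\oplus\mathrm{proj}$ over $L\times L$, this term is a summand of
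$$(\mathcal OG\otimes_{\mathcal OL}\mathcal ON)\oplus\mathrm{proj}=\mathrm{Ind}_{\Delta L}^{G\times N}\mathcal O\oplus\mathrm{proj}.$$
So the complex is splendid, which proves (b). ∎

**Remark.** Equality in (4) shows that $Y_0$ is the direct sum of the five simple $A$-modules. This agrees with the degrees computed in [SW]:
$$253\cdot896=896+896+19712+73600+131584.$$

## Appendix. The Rickard complex for $\Gamma$

This result is not new and does not involve Co₃. The complex is the analogue for $\Gamma$ of Rouquier's complex for $\mathrm{SL}_2(8)$ [R1].

**Weights.** Label the characters of $C_7\le L$ by "weights" in $\mathbb Z/7$, so that the restriction of $E_a$ to $P\rtimes C_7$ has top $-a$ and socle $a$. Then $kP=k[y_1,y_2,y_4]/(y_1^2,y_2^2,y_4^2)$, where $y_a$ raises weights by $a$.

The simple module $E_1\otimes E_2$ has weights $4,6,1,3$. It is generated over $kP$ by its lowest weight vector, of weight 4. Weight 5 does not occur, so the kernel of its projective cover over $P\rtimes C_7$ is $y_1kP$. This kernel has weights $5,0,2,4$, with top 5 and socle 4.

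Inducing to $L$ adds the twists, whose weights are multiplied by 2 and by 4. Put $\Omega=\Omega(T_{12}|_L)$, which has dimension 12. Each of $T_6|_L$ and $\Omega$ is generated by its weight-5 space, which is one-dimensional. Neither has weight 0 in its top or socle.

It follows that $\mathrm{End}_{kL}(\Omega)=k$. It also follows that, for simple $B$-modules $S,T\not\cong T_{12}$,
$$\mathrm{Hom}_{kL}(S,T)=\mathrm{Hom}_B(S,T),\qquad\mathrm{Hom}_{kL}(S,\Omega)=0.$$
(A non-zero map $T_6\to\Omega$ would be onto.) By the stable equivalence,
$$\mathrm{Ext}^1_{kL}(S,\Omega)\cong\underline{\mathrm{Hom}}_{k\Gamma}(S,T_{12})=0.$$

**The complex.** Let $e_1\in B$ be a primitive idempotent belonging to $T_{12}$. Let $e_2\in\mathcal OL$ be one belonging to the simple top of $T_{12}|_L$. Choose $m\in e_2Be_1$ such that $mT_{12}$ generates $T_{12}|_L$. Put
$$\mathcal C=\big(\mathcal OLe_2\otimes_{\mathcal O}e_1B\longrightarrow B\big),\qquad a\otimes b\mapsto amb,$$
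in degrees $-1$ and $0$. In $D^b(kL)$, it sends $T_{12}$ to $\Omega[1]$ and every other simple module to its restriction. So for all simple $B$-modules $S,T$ and all $n\le0$,
$$\dim\mathrm{Hom}_{D^b(kL)}(\mathcal C\otimes_BS,\ \mathcal C\otimes_BT[n])=\begin{cases}1&\text{if }n=0\text{ and }S\cong T,\\0&\text{otherwise.}\end{cases}\tag{5}$$

Consider the composite of the adjunction maps $B\to\mathcal C^*\otimes_{\mathcal OL}\mathcal C\to B$. Up to a map factoring through a projective bimodule, it is the corresponding composite for the term $B$ of $\mathcal C$. That term induces a stable equivalence, so the composite is an automorphism. Hence
$$\mathcal C^*\otimes_{\mathcal OL}\mathcal C\simeq B\oplus R,$$
where $R$ is a bounded self-dual complex of projective bimodules. We take $R$ without contractible summands.

The differentials of $R$ are then radical maps, so they induce zero on $\mathrm{Hom}_B(S,R\otimes_BT)$. By adjunction and (5), $\mathrm{Hom}_B(S,R^n\otimes_BT)=0$ for all simple $S,T$ and all $n\le0$. Thus $R^n=0$ for $n\le0$, and self-duality gives $R=0$.

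In the same way, $\mathcal OL$ splits off $\mathcal C\otimes_B\mathcal C^*$. The argument for (∗), applied in the homotopy category, shows that the complement is contractible. So $\mathcal C$ is a Rickard complex. ∎
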